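\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\subcip}{\textsc{Sub-CIP}}

\begin{document}

\title{On Approximating Submodular Cover with Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1982, Dobson analyzed the greedy algorithm for covering integer programs, and Wolsey analyzed it for submodular cover. Both ratios grow with the logarithm of the numbers in the input, and so can be polynomial in the input size. For linear constraints, randomized rounding and knapsack cover inequalities later removed this dependence.

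We remove it for submodular constraints that are nonnegative combinations of integer-valued submodular functions. The weights in the combination are arbitrary, and auxiliary variables are allowed. Suppose each constraint involves at most $s$ variables, its unweighted terms have total range at most $R$, and each variable appears in at most $\Delta$ constraints. We give a deterministic polynomial-time algorithm that satisfies every constraint exactly and has approximation ratio $3\ln\Delta+O(\log(sR))$.

This gives $O(\log N)$-approximations, for arbitrary demands, capacities and weights, for set cover with hard capacities, non-metric capacitated facility location, source location, weighted density deletion, and systems of weighted matroid rank constraints. Here $N$ counts the objects in the instance and ignores the numbers. These ratios are optimal up to constant factors unless $P=NP$. We also show that independent rounding of a point in the integer hull satisfies such a constraint exactly after logarithmic scaling.
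\end{abstract}

\section{Introduction}

In \emph{submodular cover} we are given a monotone submodular function $f$ on the subsets of a ground set, and a cost for each element. We seek a cheapest set on which $f$ attains its maximum. The problem contains Set Cover. It also contains covering integer programs (CIPs) in $0/1$ variables,
\[
 \text{minimize } \ip{c}{z} \text{ over } z\in\{0,1\}^n \text{ subject to } Az\ge b,
\]
with $A,b,c$ nonnegative, as well as many problems in which the chosen elements must support a flow.

For integer-valued $f$, Wolsey \cite{Wol} showed that the greedy algorithm has ratio at most $1+\ln\max_v f(\{v\})$. Dobson \cite{Dob} proved the corresponding bound for CIPs. For Set Cover this ratio is essentially optimal \cite{DS,Tre}. When $f$ involves demands, capacities or weights, however, the bound is proportional to their \emph{bit length}. The greedy algorithm really can be this bad, and Dobson asked for a guarantee that does not depend on the numbers.

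\paragraph{Linear constraints.}
For CIPs the question is well understood. Raghavan and Thompson \cite{RT} answered it when the variables have no upper bounds. Carr, Fleischer, Leung and Phillips \cite{CFLP} introduced knapsack cover inequalities to handle upper bounds. Using them, Kolliopoulos and Young \cite{KY} obtained ratio $O(\log\Delta)$, where $\Delta$ is the largest number of nonzeroes in a column. Chen, Harris and Srinivasan \cite{CHS} obtained the right leading constant. Chekuri and Quanrud \cite{CQ} gave a fast deterministic algorithm with ratio $\ln\Delta+\ln\ln\Delta+O(1)$.

\paragraph{Submodular constraints.}
Much less is known in Wolsey's setting. Take set cover with hard capacities, where each chosen set distributes its capacity among its elements and each element has a demand. As a CIP this problem has one row for every subset of the elements, so the results above give only a linear ratio. The known logarithmic ratios depend on the magnitudes of the demands and capacities \cite{Wol,BKP,CN}. The same is true for source location \cite{SMF}.

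Some assumption on $f$ is needed to do better (Remark~\ref{rem:limits}). In these applications the function is assembled from a few combinatorial pieces, such as arcs or matroid ranks, and the large numbers enter only as weights on the pieces. We ask whether such weights affect approximability.

We formalize this as follows. Let $V$ be a set of $n$ elements with costs $c_v\in[0,\infty]$. Elements of infinite cost serve as auxiliary variables. A \emph{constraint} consists of a \emph{scope} $S\subseteq V$ and a function
\[
 \rho(T)=\sum_i w_i\,\rho_i(T),\qquad T\subseteq S.
\]
The \emph{weights} $w_i$ are positive rationals. The \emph{terms} $\rho_i$ are integer-valued submodular functions, given by value oracles, and need not be monotone. The \emph{range} of the constraint is $\sum_i(\max\rho_i-\min\rho_i)$, which does not involve the weights.

A set $T\subseteq S$ is \emph{deficient} if $\rho(T)<0$. A set $X\subseteq V$ \emph{satisfies} the constraint if it meets every deficient set. In the problem \subcip{} we are given $m$ constraints and seek a cheapest set that satisfies all of them. We assume that the optimum value $\opt$ is finite. There are two basic examples.
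\begin{itemize}
\item \emph{Inequalities.} Let $f_1,\dots,f_k$ be monotone integer-valued submodular functions on $S$. The inequality $\sum_i w_if_i(X\cap S)\ge b$ is expressed by
\begin{equation}\label{eq:ineq}
 \rho(T)=\sum_i w_i f_i(S\setminus T)-b .
\end{equation}
A row of a CIP is the case $f_i(X)=\ind{i\in X}$.

\item \emph{Flows.} Let $S$ be the vertex set of a digraph with arc capacities $u$ and vertex demands $d$. Regard the vertices of $X$ as unlimited sources. By the max-flow min-cut theorem, all demands can be met simultaneously if and only if $X$ satisfies the constraint
\begin{equation}\label{eq:flow}
 \rho(T)=\sum_{\text{arcs }(a,b)}u_{ab}\,\ind{a\notin T,\ b\in T}-\sum_{v}d_v\,\ind{v\in T}.
\end{equation}
Its range is at most the number of arcs plus the number of vertices.
\end{itemize}
Throughout, $s\ge2$ and $R\ge2$ are given upper bounds on the scope sizes and the ranges. We write $\Delta$ for the largest number of scopes containing one element.

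\subsection{Our Results}

Our main result is that the weights do not affect the logarithmic guarantee.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm for \subcip{} with approximation ratio $3\ln\Delta+O(\log(sR))$.
\end{theorem}

For comparison, if the weights are integers of size at most $W$, then Wolsey's theorem gives $O(\log(\Delta RW))$. This is polynomial in the input size when $W$ is exponential.

\begin{corollary}\label{cor:apps}
Each problem below has a deterministic polynomial-time $O(\log N)$-approximation for arbitrary nonnegative rational data.
\begin{enumerate}
\item Set cover with hard capacities and splittable demands, with $N$ sets and elements.
\item Non-metric facility location with hard capacities and splittable demands, with $N$ facilities and clients.
\item Source location in a directed or undirected capacitated network with $N$ vertices.
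\item Deleting vertices of minimum cost from an edge-weighted hypergraph with $N$ vertices and edges, so that its maximum density is at most a given bound.
\item Minimum-cost covering subject to at most $N$ inequalities $f(X)\ge b$ on $N$ elements, where each $f$ is a sum of at most $N$ weighted matroid rank functions.
\end{enumerate}
\end{corollary}

Each of these problems is as hard to approximate as Set Cover; see \cite{SMF} for the third and \cite{CCK} for the fourth. The ratios are therefore optimal up to constant factors unless $P=NP$. We know of no earlier polylogarithmic ratio independent of the numbers for any of them at this level of generality.

The same structure gives a rounding theorem. The usual analysis of independent rounding for a submodular function shows that the deficiency shrinks geometrically. Reaching zero then takes a scaling factor that depends on the weights. We show that a logarithmic factor suffices.

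\begin{theorem}\label{thm:round}
Let $x$ be a convex combination of indicator vectors of sets that satisfy a given constraint. Include each element $v$ independently with probability $\min\{1,\beta x_v\}$. The resulting set fails to satisfy the constraint with probability at most $(sR)^{O(1)}e^{-\beta/3}$.
\end{theorem}

\begin{remark}\label{rem:limits}
The range cannot be dropped from Theorem~\ref{thm:main}. Consider a graph with labeled edges and two terminals. Let $-\rho(T)$ count the walks between the terminals that use only labels in $T$ and have length at most the number of vertices. Then $\rho$ is submodular and easy to evaluate, but has exponential range. Meeting its deficient sets is the minimum label cut problem, which has no polylogarithmic approximation unless $P=NP$ \cite{ZCTZ}.
\end{remark}

\begin{remark}
For linear constraints we do not improve on \cite{CQ}. Their bound has leading constant $1$ and no dependence on $s$, and their algorithm is much faster. We do not know whether our constant $3$ can be lowered to $1$.
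\end{remark}

\subsection{Techniques and other related work}

One might try to replace each constraint by an equivalent one with small integer values, and then apply Wolsey's theorem. This fails for a single knapsack row; see \cite{DHK} for a related lower bound. Take items $a_i,b_i$ of size $2^{-i}$ for $i=1,\dots,k$, and demand $1$. Let $f$ be an integer-valued monotone submodular function maximized exactly on the feasible sets, and put $D=\max f-f$. If $X$ has one item from each of the first $i-1$ pairs, then $X+a_i+b_i$ is feasible. Submodularity gives $D(X)\ge D(X+a_i)+D(X+b_i)$, and hence $D(\emptyset)\ge2^k$.

We instead let the replacement depend on a fractional point $x$. Suppose $x(T)\ge1$ for every deficient set $T$, and call a set $A$ \emph{light} if $x(A)<1/2$. The union of two light sets contains no deficient set, so light sets with small $\rho$ can be uncrossed.

For each scale $\sigma$, the light sets with $\rho\le\sigma$ generate a lattice. On this lattice, $\rho$ is a linear function with coefficients of size at most $s^2\sigma$, minus a weighted sum of nonnegative integer functions. Large weights can therefore be capped and the other numbers rounded. This yields a constraint with polynomial range, satisfied by every feasible solution, that approximates $\rho$ at scale $\sigma$. At most $s^2$ scales matter, and one run of the greedy algorithm handles all of them.

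The deficient sets that survive the greedy step fall into at most $s^2$ groups per constraint. The sets in each group share a common \emph{core}, and no core is light. The cores can thus be hit by solving a small Set Cover instance. We cannot compute $x$ or the best light sets directly, so the algorithm learns both from its failed attempts.

Several ingredients are borrowed. Rounding a fractional point or else returning a violated inequality is the approach of \cite{CFLP}. Knapsack cover inequalities have been adapted to scheduling \cite{BP} and to partial covering with several quotas \cite{BGKR,CIQVZ}; see \cite{BFHS} for further uses. Our search for $x$ is the reweighting method of Clarkson \cite{Cla} and of Br\"onnimann and Goodrich \cite{BG}. The connection between deletion problems and submodular cover appears in \cite{CCK}.

Working scale by scale, and recording implications between elements, are ideas from strongly polynomial algorithms \cite{Tar,IFF}. There they remove the numbers from the running time, and here we use them to remove the numbers from the ratio. The weight reduction of Frank and Tardos \cite{FT} leaves polynomially many bits, so combined with Wolsey's theorem it gives only a polynomial ratio.

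\paragraph{Organization.}
Section~\ref{sec:structure} analyzes a single constraint. Section~\ref{sec:algorithm} gives the algorithm and proves Theorems~\ref{thm:main} and~\ref{thm:round}. Section~\ref{sec:apps} proves Corollary~\ref{cor:apps} and uses only the statement of Theorem~\ref{thm:main}.

\section{Removing the Weights from One Constraint}\label{sec:structure}

Fix a constraint $(S,\rho)$. Since the instance is feasible, $\rho(\emptyset)\ge0$. Replace each term $\rho_i$ by $\rho_i-\rho_i(\emptyset)$. If the old value $\rho(\emptyset)$ was positive, add the submodular term $\ind{T\ne\emptyset}$ with that value as its weight. This leaves $\rho$ unchanged on nonempty sets and raises the range by at most one.

After increasing $R$ by one, we may thus assume $\rho_i(\emptyset)=0$ for all $i$. Put $R_i=\max\rho_i-\min\rho_i$ and $M=R\max_iw_i$. Then $|\rho_i|\le R_i$ and $|\rho|\le M$.

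\subsection{Linearization on a lattice}

Let $\Lat$ be a family of subsets of $S$ that contains $\emptyset$ and is closed under union and intersection. For each element $v$ that lies in some member of $\Lat$, let $P_v$ be the smallest such member. Put $u$ and $v$ in the same \emph{class} if $P_u=P_v$. Every member of $\Lat$ is a union of classes.

For a class $C$, let $P_C$ be the common set $P_v$ of its elements, and let $P_C^-=P_C\setminus C$. If $u\in P_C^-$, then $P_u$ is a proper subset of $P_C$, so it contains no element of $C$. Hence
\begin{equation}\label{eq:minus}
 P_C^-=\bigcup_{u\in P_C^-}P_u\ \in\ \Lat .
\end{equation}
For $T\in\Lat$, define the \emph{defect} of the $i$th term by
\[
 e_i(T)=\sum_{C\subseteq T}\bigl(\rho_i(P_C)-\rho_i(P_C^-)\bigr)-\rho_i(T),
\]
where the sum is over classes. With $a_C=\rho(P_C)-\rho(P_C^-)$, we have
\begin{equation}\label{eq:split}
 \rho(T)=\sum_{C\subseteq T}a_C-\sum_iw_i\,e_i(T)\qquad\text{for all }T\in\Lat .
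\end{equation}

\begin{lemma}\label{lem:defect}
Each $e_i$ is nonnegative, integer-valued and supermodular on $\Lat$. Moreover, $\sum_ie_i(T)\le2sR$ for all $T\in\Lat$.
\end{lemma}

\begin{proof}
The function $e_i$ is an integer-valued modular function minus $\rho_i$, so it is integer-valued and supermodular. It is at most $(s+1)R_i$, which gives the last claim.

For nonnegativity, build $T$ by adding its classes in nondecreasing order of $|P_C|$. When $C$ is added, the current set contains $P_C^-$ and is disjoint from $C$. By submodularity, $\rho_i$ increases by at most $\rho_i(P_C)-\rho_i(P_C^-)$. Summing over the classes gives $e_i(T)\ge0$.
\end{proof}

\subsection{Tables of light sets}

Fix $x\in\mathbb{R}^V_{\ge0}$. Recall that $A$ is \emph{light} if $x(A)<1/2$.

Let $\bot$ be a dummy element that belongs to no set. A \emph{pair} is an ordered pair $(v,u)$ with $v\in S$, $u\in S\cup\{\bot\}$ and $u\ne v$. There are at most $s^2$ pairs. A set $A$ \emph{separates} $(v,u)$ if $v\in A$ and $u\notin A$.

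A \emph{table} assigns to each pair $\pi$ a \emph{level} $\tau(\pi)\in[0,M]$, subject to two conditions.
\begin{itemize}
\item[(T1)] If $\tau(\pi)<M$, the table stores a \emph{witness} $A(\pi)\subseteq S$. The witness is light, separates $\pi$, and has $\rho(A(\pi))=\tau(\pi)$.
\item[(T2)] Every pair separated by a witness $A$ has level at most $\rho(A)$.
\end{itemize}
The table is \emph{clean} if no deficient set lies in the union of two witnesses, which may be equal. For each level $\sigma$ that occurs in the table, let
\[
 \Lat_\sigma=\{T\subseteq S:\ \text{every pair separated by $T$ has level at most }\sigma\}.
\]
This family is defined by conditions of the forms ``$v\in T$ implies $u\in T$'' and ``$v\notin T$''. It therefore contains $\emptyset$ and is closed under union and intersection.

The next lemma says that the linear part of \eqref{eq:split} is small on $\Lat_\sigma$, however large the weights are.

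\begin{lemma}\label{lem:linear}
If the table is clean, then $|a_C|\le s^2\sigma$ for every class $C$ of $\Lat_\sigma$.
\end{lemma}

\begin{proof}
If $\sigma=M$, then $\Lat_\sigma=2^S$ and the classes are singletons. In this case $|a_{\{v\}}|=|\rho(\{v\})|\le M$.

Let $\sigma<M$, and let $v$ be an element for which $P_v$ is defined. For each $u\in(S\cup\{\bot\})\setminus P_v$, the set $P_v\in\Lat_\sigma$ separates $(v,u)$. So $\tau(v,u)\le\sigma$, and the witness $A(v,u)$ exists. By (T2) it belongs to $\Lat_\sigma$. It contains $v$, hence all of $P_v$, and it omits $u$. Consequently
\[
 P_v=A_1\cap\dots\cap A_k
\]
for some witnesses $A_j$ with $\rho(A_j)\le\sigma$ and $1\le k\le s$.

Put $B_j=A_1\cap\dots\cap A_j$. The set $B_{j-1}\cup A_j$ lies in $A_1\cup A_j$, so it is not deficient. Therefore
\[
 \rho(B_j)\le\rho(B_{j-1})+\rho(A_j)-\rho(B_{j-1}\cup A_j)\le\rho(B_{j-1})+\sigma .
\]
It follows that $\rho(P_v)\le s\sigma$.

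The set $P_C$ lies in a witness, so $\rho$ is nonnegative on its subsets. Being submodular, $\rho$ is then subadditive on those subsets. By \eqref{eq:minus}, $\rho(P_C^-)\le s\cdot s\sigma$. Both $\rho(P_C)$ and $\rho(P_C^-)$ thus lie in $[0,s^2\sigma]$.
\end{proof}

\subsection{An integer constraint for each level}

Put $L=21s^6R^2$.

\begin{lemma}\label{lem:integer}
Let $\sigma$ be a level of a clean table. There is an efficiently computable submodular function $\hat\rho_\sigma:\Lat_\sigma\to\mathbb{Z}$, with $\hat\rho_\sigma(\emptyset)=0$ and $|\hat\rho_\sigma|\le L$, such that for every $T\in\Lat_\sigma$:
\begin{enumerate}
\item if $\rho(T)\ge0$, then $\hat\rho_\sigma(T)\ge0$;
\item if $\hat\rho_\sigma(T)\ge0$, then $\rho(T)\ge-\sigma/(2s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply \eqref{eq:split} to $\Lat_\sigma$. If $\sigma=0$, then every $a_C$ vanishes by Lemma~\ref{lem:linear}. In this case $\hat\rho_0=-\sum_ie_i$ has the same sign as $\rho$ on $\Lat_0$, and all claims follow from Lemma~\ref{lem:defect}.

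Now let $\sigma>0$. Put $Q=6s^2R$, $\eta=\sigma/Q$ and $K=s^3Q+1$. Define
\[
 \hat\rho_\sigma(T)=\sum_{C\subseteq T}\lceil a_C/\eta\rceil-\sum_i\hat w_i\,e_i(T),
 \qquad \hat w_i=\min\{\lfloor w_i/\eta\rfloor,\,K\}.
\]
This function is integer-valued and submodular by Lemma~\ref{lem:defect}. By Lemma~\ref{lem:linear}, the first sum has absolute value at most $s^3Q$. Hence $|\hat\rho_\sigma|\le s^3Q+2sRK\le3sRK\le L$.

The coefficients $a_C$ were rounded up, the weights were decreased, and the defects are nonnegative. So $\eta\,\hat\rho_\sigma(T)\ge\rho(T)$, which proves (1).

Suppose $\hat\rho_\sigma(T)\ge0$. The first sum is less than $K$ and the defects are nonnegative integers, so $e_i(T)=0$ whenever $\hat w_i=K$. For every other term, $w_i<\eta\hat w_i+\eta$. Therefore
\[
 \rho(T)\ge\eta\,\hat\rho_\sigma(T)-\eta s-\eta\sum_ie_i(T)\ge-3sR\,\eta=-\frac{\sigma}{2s},
\]
which proves (2).
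\end{proof}

For $X\subseteq V$, define
\[
 D_\sigma(X)=\max\{-\hat\rho_\sigma(T):\ T\in\Lat_\sigma,\ T\cap X=\emptyset\}.
\]

\begin{lemma}\label{lem:D}
The function $D_\sigma$ is nonincreasing and supermodular, and takes values in $\{0,\dots,L\}$. It vanishes on every set that satisfies the constraint.
\end{lemma}

\begin{proof}
Monotonicity is immediate. The bounds on the values follow from Lemma~\ref{lem:integer} and the choice $T=\emptyset$.

Let $T$ and $T'$ attain the maximum for $X$ and $X'$. Then $T\cup T'$ avoids $X\cap X'$, and $T\cap T'$ avoids $X\cup X'$. Submodularity of $\hat\rho_\sigma$ gives $D_\sigma(X\cap X')+D_\sigma(X\cup X')\ge D_\sigma(X)+D_\sigma(X')$.

The last claim follows from Lemma~\ref{lem:integer}(1).
\end{proof}

\subsection{Cores of the remaining deficient sets}

Call $X$ \emph{nearly feasible} for a clean table if $D_\sigma(X)=0$ at every level $\sigma$. By Lemma~\ref{lem:integer}(2), such a set has the property that
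\begin{equation}\label{eq:near}
 \rho(T)\ge-\frac{\sigma}{2s}\qquad\text{for every level $\sigma$ and every $T\in\Lat_\sigma$ disjoint from $X$.}
\end{equation}
For a pair $\pi$, let $\mathcal{F}(\pi)$ be the family of deficient sets in $\Lat_{\tau(\pi)}$ that avoid $X$ and separate $\pi$. If this family is nonempty, we call the intersection $Z(\pi)$ of its members the \emph{core} of $\pi$.

\begin{lemma}\label{lem:core}
Let $X$ be nearly feasible for a clean table.
\begin{enumerate}
\item Every deficient set disjoint from $X$ contains a core.
\item If $\pi$ has a core, then $\tau(\pi)>0$, the core $Z(\pi)$ separates $\pi$, and $\rho(Z(\pi))<\tau(\pi)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be deficient and disjoint from $X$. It is nonempty, so it separates some pair. Among the pairs it separates, choose $\pi$ of largest level. Then $T\in\Lat_{\tau(\pi)}$. Hence $T\in\mathcal{F}(\pi)$ and $T\supseteq Z(\pi)$, which proves (1).

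For (2), put $\sigma=\tau(\pi)$. Since $\mathcal{F}(\pi)$ is nonempty, \eqref{eq:near} forces $\sigma>0$. An intersection of sets that separate $\pi$ also separates $\pi$.

We can write $Z(\pi)=T_1\cap\dots\cap T_k$ with $T_j\in\mathcal{F}(\pi)$ and $k\le s$. To do so, take any member $T_1$, and one further member to exclude each element of $T_1\setminus Z(\pi)$. Put $B_j=T_1\cap\dots\cap T_j$. The set $B_{j-1}\cup T_j$ belongs to $\Lat_\sigma$ and avoids $X$. By \eqref{eq:near},
\[
 \rho(B_j)\le\rho(B_{j-1})+\rho(T_j)-\rho(B_{j-1}\cup T_j)\le\rho(B_{j-1})+\frac{\sigma}{2s}.
\]
Since $\rho(B_1)<0$, we get $\rho(Z(\pi))<\sigma/2$.
\end{proof}

Thus a core either has fractional mass at least $1/2$, or is a light set that more than halves the level of its pair.

\section{The Algorithm}\label{sec:algorithm}

We use three standard results.

\begin{lemma}\label{lem:tools}
Each of the following can be done in deterministic polynomial time.
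\begin{enumerate}
\item \textup{\cite{Wol}} Let $G$ be monotone, submodular and integer-valued, with $G(\emptyset)=0$ and $G(\{v\})\le g$ for all $v$, where $g\ge1$. Find a set maximizing $G$ whose cost is at most $1+\ln g$ times that of the cheapest such set.
\item \textup{\cite{Chv}} Let $\mathcal{Z}$ be a family of sets in which each element lies in at most $g$ members. Suppose $y\ge0$ satisfies $y(Z)\ge1$ for all $Z\in\mathcal{Z}$. Find a set meeting all members, of cost at most $(1+\ln g)\ip{c}{y}$.
\item \textup{\cite{IFF,Sch}} Minimize a submodular function over a family defined by conditions of the forms ``$v\in T$'', ``$v\notin T$'' and ``$v\in T$ implies $u\in T$''.
\end{enumerate}
\end{lemma}

\subsection{Covering or cutting}

The procedure \texttt{cover-or-cut} in Figure~\ref{fig:alg} takes a vector $x\ge0$ that vanishes on the elements of infinite cost. It keeps one table for each constraint. Its greedy steps use only elements of finite cost.

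\begin{figure}[t]
\fbox{\begin{minipage}{0.96\textwidth}
\underline{\texttt{cover-or-cut}($x$)}
\begin{enumerate}
\item In the table of each constraint, set every level to that constraint's value of $M$.
\item If a deficient set $T$ of some constraint lies in the union of two witnesses from its table, return $T$.
\item Let $G(X)=\sum\bigl(D_\sigma(\emptyset)-D_\sigma(X)\bigr)$, summed over all constraints and their distinct levels. Compute a set $X_1$ maximizing $G$ by Lemma~\ref{lem:tools}(1).
\item Compute the cores of all constraints with respect to $X_1$.
\item If some core $Z$ is light, do the following for its constraint.
\begin{enumerate}
\item If $Z$ is deficient, return $T=Z$.
\item For each pair $\pi$ separated by $Z$ with $\tau(\pi)>\rho(Z)$, set $\tau(\pi)\gets\rho(Z)$ and $A(\pi)\gets Z$. Go to step 2.
\end{enumerate}
\item Compute a set $X_2$ meeting all cores by Lemma~\ref{lem:tools}(2). Return the solution $X_1\cup X_2$.
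\end{enumerate}
\end{minipage}}
\caption{Rounding $x$, or finding a deficient set that $x$ fails to cover.}\label{fig:alg}
\end{figure}

\begin{lemma}\label{lem:coc}
The procedure \texttt{cover-or-cut} runs in polynomial time. It returns either a deficient set $T$ with $x(T)<1$, or a feasible solution of cost at most
\[
 \bigl(1+\ln(\Delta s^2L)\bigr)\opt+2\bigl(1+\ln(\Delta s^2)\bigr)\ip{c}{x}.
\]
\end{lemma}

\begin{proof}
Conditions (T1) and (T2) hold after step 1. Step 5(b) preserves them, since levels only decrease and every pair separated by $Z$ is considered. A set returned in step 2 or 5(a) is deficient and lies in the union of two light sets, so it has $x(T)<1$.

In step 3 all tables are clean. By Lemma~\ref{lem:D}, $G$ is monotone, submodular and integer-valued, and every $D_\sigma$ vanishes on an optimum solution. The maximizers of $G$ are therefore exactly the sets that are nearly feasible for all tables, and one of them costs $\opt$. An element affects at most $\Delta s^2$ of the functions $D_\sigma$, each by at most $L$. Hence
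\[
 c(X_1)\le\bigl(1+\ln(\Delta s^2L)\bigr)\opt .
\]
In step 6, every core $Z$ has $2x(Z)\ge1$, and each element lies in at most $\Delta s^2$ cores. Hence
\[
 c(X_2)\le2\bigl(1+\ln(\Delta s^2)\bigr)\ip{c}{x}.
\]
By Lemma~\ref{lem:core}(1), $X_1\cup X_2$ meets every deficient set.

We turn to the running time. Step 2 and the evaluation of $D_\sigma$ are minimizations of the kind in Lemma~\ref{lem:tools}(3). One such minimization decides whether $\mathcal{F}(\pi)$ is nonempty. One more for each element $z$ decides whether some member omits $z$. This determines the core.

It remains to count the repetitions. By Lemma~\ref{lem:core}(2), each execution of step 5(b) more than halves a positive level. If $q$ is a common denominator of the weights of a constraint, then its levels are multiples of $1/q$ in $[0,M]$. So each pair is responsible for at most $1+\log_2(qM)$ executions, and there are at most $ms^2$ pairs.
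\end{proof}

\subsection{Finding the fractional point}

\begin{lemma}\label{lem:mwu}
Let $\varepsilon\in(0,1]$ and $B\ge\opt$. With at most $1+8\varepsilon^{-3}n\ln n$ calls to \texttt{cover-or-cut}, one can find a vector $x$ with $\ip{c}{x}\le(1+2\varepsilon)B$ on which the procedure returns a feasible solution.
\end{lemma}

\begin{proof}
Call $v$ \emph{cheap} if $c_v\le\varepsilon B/n$, \emph{expensive} if $c_v>B$, and \emph{medium} otherwise. Each medium element has a multiplier $p_v$, initially $1$. Let $P$ be the sum of the multipliers. Set $x_v=1$ for cheap elements, $x_v=0$ for expensive elements, and
\[
 x_v=\frac{(1+\varepsilon)B\,p_v}{c_vP}
\]
for medium elements. Then $\ip{c}{x}\le(1+2\varepsilon)B$.

Call \texttt{cover-or-cut}($x$). If it returns a deficient set $T$, multiply $p_v$ by $1+\varepsilon\gamma_v$ for each medium $v\in T$, where $\gamma_v=\varepsilon B/(nc_v)<1$. Then recompute $x$ and repeat.

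Suppose this update happens $t\ge1$ times. Since $x(T)<1$, each update increases $P$ by
\[
 \frac{\varepsilon^2B}{n}\sum_{\text{medium }v\in T}\frac{p_v}{c_v}\le\frac{\varepsilon^2}{(1+\varepsilon)n}\,P .
\]
At the end, therefore, $\ln P\le\ln n+\varepsilon^2t/((1+\varepsilon)n)$.

Let $O$ be an optimum solution. It has no expensive element, and no returned set has a cheap element. So every returned set contains a medium element of $O$. Since $c(O)\le B$, some medium $v\in O$ is updated at least $tc_v/B$ times. Using $1+\varepsilon\gamma_v\ge(1+\varepsilon)^{\gamma_v}$, we obtain $\ln p_v\ge(\varepsilon t/n)\ln(1+\varepsilon)$. As $p_v\le P$,
\[
 \frac{\varepsilon t}{n}\Bigl(\ln(1+\varepsilon)-\frac{\varepsilon}{1+\varepsilon}\Bigr)\le\ln n .
\]
The expression in parentheses equals $\int_0^\varepsilon z(1+z)^{-2}\,dz\ge\varepsilon^2/8$. Hence $t\le8\varepsilon^{-3}n\ln n$.
\end{proof}

\subsection{Putting things together}

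\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon=1/\lceil1+\ln(\Delta s^2)\rceil$. Try $B=0$, and every $B=(1+\varepsilon)^jc_v$ with $c_v$ finite and $0\le j\le\lceil\log_{1+\varepsilon}n\rceil$. A nonempty solution costs between $1$ and $n$ times the cost of its most expensive element. So one guess satisfies $\opt\le B\le(1+\varepsilon)\opt$.

For each guess, run the method of Lemma~\ref{lem:mwu} for the stated number of calls. Output the cheapest feasible solution found. For the correct guess, $\ip{c}{x}\le(1+5\varepsilon)\opt$. By Lemma~\ref{lem:coc}, the approximation ratio is at most
\[
 1+\ln(21\Delta s^8R^2)+2\bigl(1+\ln(\Delta s^2)\bigr)+10
 =3\ln\Delta+12\ln s+2\ln R+O(1). \qedhere
\]
\end{proof}

\subsection{Independent rounding}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Here $x(T)\ge1$ for every deficient set $T$. We use the best possible table, which we do not need to compute. Let $\tau(\pi)$ be the minimum of $M$ and of the values $\rho(A)$ over all light sets $A$ separating $\pi$. If $\tau(\pi)<M$, store a minimizer as the witness. This table satisfies (T1) and (T2) and is clean. By Lemma~\ref{lem:core}(2), no core of a nearly feasible set is light.

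Give each element $v$ an independent exponential clock of rate $x_v$. Let $X_t$ be the set of elements whose clocks ring by time $t$. Fix a level $\sigma$, and write $D=D_\sigma$. For any set $X$ and any set $O$ that satisfies the constraint, Lemma~\ref{lem:D} gives
\[
 \sum_{v\in O}\bigl(D(X)-D(X+v)\bigr)\ge D(X)-D(X\cup O)=D(X).
\]
Averaging over the convex combination that defines $x$, we get
\[
 \frac{d}{dt}\,\mathbb{E}\,D(X_t)=-\mathbb{E}\sum_vx_v\bigl(D(X_t)-D(X_t+v)\bigr)\le-\mathbb{E}\,D(X_t).
\]
So $\mathbb{E}\,D(X_t)\le Le^{-t}$. Since $D$ is integer-valued, $X_{\beta/3}$ fails to be nearly feasible with probability at most $s^2Le^{-\beta/3}$.

Condition on a nearly feasible $X_{\beta/3}$. It has at most $s^2$ cores. Each is disjoint from $X_{\beta/3}$ and has mass at least $1/2$. By memorylessness, $X_\beta$ misses a given core with probability at most $e^{-\beta/3}$.

By Lemma~\ref{lem:core}(1), $X_\beta$ fails to satisfy the constraint with probability at most $s^2(L+1)e^{-\beta/3}$. Finally, $v\in X_\beta$ with probability $1-e^{-\beta x_v}\le\min\{1,\beta x_v\}$. So the sample in the theorem can be coupled to contain $X_\beta$.
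\end{proof}

\section{Applications}\label{sec:apps}

We prove the five parts of Corollary~\ref{cor:apps}. In each case $\Delta$, $s$ and $R$ are polynomial in $N$, so Theorem~\ref{thm:main} gives ratio $O(\log N)$.

\paragraph{Set cover with hard capacities.}
Set $j$ has cost $c_j$ and capacity $u_j$, and can be chosen once. Element $i$ has demand $d_i$, which may be split among the chosen sets containing it.

For each set $j$, create a vertex $j$ of cost $c_j$, a vertex $j'$, and an arc $(j,j')$ of capacity $u_j$. For each element $i$, create a vertex with demand $d_i$. Add an arc $(j',i)$ of capacity $d_i$ whenever set $j$ contains $i$. All vertices other than the vertices $j$ have infinite cost. The problem is now the single constraint \eqref{eq:flow}. The same construction allows an arbitrary limit on each arc $(j',i)$.

\paragraph{Capacitated facility location.}
Call the sets facilities and the elements clients. Each unit sent from $j$ to $i$ now costs $a_{ji}\ge0$, and we minimize opening cost plus assignment cost. We may open all facilities of cost zero. The case $\opt=0$ is a flow computation. Otherwise, by trying polynomially many powers of two, we may assume that we know a value $B\in[\opt,2\,\opt]$.

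First, limit each arc $(j',i)$ to $\min\{d_i,B/a_{ji}\}$, and ignore assignment costs. The optimum solution respects these limits. The previous application gives a set $X_0$ of opening cost $O(\log N)\opt$ that can serve all demands within the limits. That assignment costs at most $N^2B$.

Next, let $\kappa(Y)$ be the least assignment cost when $X_0\cup Y$ is open. This function is finite and nonincreasing. It is supermodular, by the submodularity of the maximum-profit transportation value \cite{NWF}.

While $\kappa(Y)>2B$, add the facility of cost at most $B$ that gives the largest decrease in $\kappa$ per unit cost. The optimum facilities cost at most $B$ in total and would bring $\kappa$ down to at most $B$. By supermodularity, a step of cost $c$ therefore multiplies $\kappa(Y)-B$ by at most $1-c/B\le e^{-c/B}$. All steps but the last cost at most $B\ln N^2$ together, and the last costs at most $B$. The final assignment costs at most $2B$, so the total cost is $O(\log N)\opt$.

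\paragraph{Source location.}
Each vertex $v$ has a cost and a requirement $d_v$. We seek a cheapest set $X$ such that, for each $v\notin X$ separately, the maximum flow from $X$ to $v$ is at least $d_v$. For each $v$, use a constraint \eqref{eq:flow} in which only $v$ has a demand. An undirected edge is replaced by two opposite arcs, and parallel arcs are merged.

\paragraph{Density deletion.}
Let the edges $e$ have weights $w_e$, and let $\lambda$ be the density bound. Use
\[
 \rho(T)=\lambda|T|-\sum_ew_e\,\ind{e\subseteq T}.
\]
Each term $-\ind{e\subseteq T}$ is submodular. The deficient sets are exactly the vertex sets of density greater than $\lambda$.

\paragraph{Weighted matroid ranks.}
Number the elements of a matroid so that $w_1\ge\dots\ge w_N\ge w_{N+1}=0$. The maximum weight of an independent subset of $X$ equals
\[
 \sum_{i=1}^N(w_i-w_{i+1})\,\mathrm{rank}\bigl(X\cap\{1,\dots,i\}\bigr).
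\]
A lower bound on a sum of at most $N$ such functions is thus a constraint \eqref{eq:ineq} of range at most $N^3$. Weighted coverage functions are the case of matroids of rank one.

\end{document}
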